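\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\makeatletter
\newcommand\addmark@section{\S}
\renewcommand*\@seccntformat[1]{\csname addmark@#1\endcsname\csname the#1\endcsname\quad}
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathfrak{D}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ram}{Ram}

\begin{document}

\title[Dynamical transfinite diameters]{A three-term expansion for transfinite diameters of dynamical systems on projective varieties}
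\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P30. Secondary: 14G40, 32U20, 37P55}

\begin{abstract}
Looper proved that the logarithms of the $n$-th transfinite diameters of a polarized dynamical system of degree $d$, summed over the places of a product formula field, are at most $C\log n/n$. We replace this inequality by the expansion
\[\kappa\,\frac{\log n}{n}+\frac{\Psi(\log_d n)}{n}+O(n^{-1-\delta}),\]
where $\kappa$ is given by the Lyapunov exponents at the places of bad reduction, $\Psi$ is a H\"older continuous periodic function, and $\delta>0$. The variety may be singular and of any dimension. We assume that the monodromy of the map is tame at the bad places, which is automatic over function fields of characteristic $0$. We show by examples that $\Psi$ can be nowhere differentiable and that the expansion is false without tameness.
\end{abstract}

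\maketitle

\section{Introduction}

Let $g$ be the Arakelov--Green's function attached by Baker and Rumely \cite{BR} to a rational function over a valued field. Baker \cite{Baker} proved that $\sum_{i\ne j}g(P_i,P_j)\ge-Cn\log n$ for any $n$ distinct points, a dynamical counterpart of inequalities of Mahler and Elkies. Looper \cite{Looper} extended this to polarized dynamical systems of any dimension, with a Fekete determinant in place of the product of the pairwise distances.

The setting of her theorem is the following. Let $K$ be a product formula field, let $f:\PP^N\to\PP^N$ be a morphism over $K$ of degree $d\ge2$, and let $X\subseteq\PP^N$ be a geometrically integral $f$-invariant subvariety of dimension $k\ge1$. Write $\phi=f|_X$. Let $\mathcal K_v$ be the $v$-adic filled Julia set of a homogeneous lift of $f$, and let $\eta_1,\dots,\eta_{c(n)}$ be a basis of $H^0(X,\OO(n))$. The $n$-th transfinite diameter at $v$ is
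\[d_{n,v}=\sup\left|\det\bigl(\eta_j(\widetilde P_i)\bigr)\right|_v^{1/(n\,c(n))},\]
where the $\widetilde P_i$ run over the points of $\mathcal K_v$ lying above $X$. The sum $\sum_v\log d_{n,v}$ is independent of the basis and of the lift. Its negative is the sum of the local infima of Looper's generalized Arakelov--Green's functions. Her main theorem \cite[Theorem 1.1]{Looper} states that there is a constant $C=C(f)$ with
\begin{equation}\label{eqn:Looper}
\sum_{v\in M_K}\log d_{n,v}\le\frac{C\log n}{n}\qquad(n\ge2).
\end{equation}

In this paper we determine the left-hand side of (\ref{eqn:Looper}) up to an error $O(n^{-1-\delta})$. Suppose that $\phi$ is separable. Choose a nonzero rational $k$-form $\omega$ on $X$, write $\phi^*\omega=J\omega$, and set
\[L_v=\int\log|J|_v\,d\mu_v,\]
where $\mu_v$ is the canonical measure of $(X,\phi)$ at $v$. This is the sum of the Lyapunov exponents at $v$. It does not depend on $\omega$, because $\mu_v$ is invariant. Let $S$ be the finite set of places of bad reduction, which includes the archimedean places (Definition \ref{def:good}). Let $G$ be the Galois group of the Galois closure of $\phi$ over $\overline K$. We call $(X,\phi)$ \emph{tame} if $\phi$ is separable and $|\#G|_v=1$ for every nonarchimedean $v\in S$. The second condition holds if the residue characteristic of each such place is $0$ or exceeds $d^k$. It imposes nothing at the places of good reduction.

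\begin{thm}[cf.~Theorem \ref{thm:main}]\label{introthm:main}
Suppose that $(X,\phi)$ is tame, and let
\[\kappa=\frac1{2\log d}\sum_{v\in S}L_v.\]
There are a constant $\delta>0$ and a H\"older continuous function $\Psi:\mathbb R/\mathbb Z\to\mathbb R$ such that, as $n\to\infty$,
\[\sum_{v\in M_K}\log d_{n,v}=\kappa\,\frac{\log n}n+\frac{\Psi(\log_dn)}n+O\left(n^{-1-\delta}\right).\]
\end{thm}

Thus the upper bound $(\kappa\log n+\max\Psi+o(1))/n$ holds, and neither of its constants can be lowered. In particular, the factor $\log n$ can be removed from (\ref{eqn:Looper}) exactly when $\kappa=0$. Over a function field of characteristic $0$ every system is tame, and $\kappa=0$ if and only if the ramification divisor of $\phi$ has canonical height zero (Corollary \ref{cor:main}).

One might hope that $\Psi$ is always constant, or that the expansion holds for every polarized dynamical system. Both statements are false.

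\begin{thm}[cf.~Theorems \ref{thm:digits} and \ref{thm:wild}]\label{introthm:examples}\
\begin{enumerate}
\item For $f(z)=(z^2-z)/t$ over $\C(t)$, the function $\Psi$ is nowhere differentiable.
\item There are a separable quartic polynomial over $\mathbb F_2(t)$ and a constant $\kappa'$ such that, for $n=4^m-1$, the quantity $n\sum_v\log d_{n,v}-\kappa'\log n$ is $o(m)$ and is at least $\sqrt{m/(2\pi)}-O(1)$.
\end{enumerate}
\end{thm}

The closest earlier results are the inequalities of Baker and Looper, and (\ref{eqn:Looper}) is an essential input to our proof. The limits of the local transfinite diameters were studied by DeMarco--Rumely \cite{DR}, Berman--Boucksom \cite{BB} and Boucksom--Eriksson \cite{BE}. Their sum is governed by the arithmetic Hilbert--Samuel theorem of Gillet--Soul\'e \cite{GS} and Zhang \cite{Zhang}, which Chen--Moriwaki \cite{CM} have extended to product formula fields. Dinh--Ma--Nguy\^en \cite{DMN} proved that Fekete points equidistribute at a polynomial rate for H\"older weights on complex projective manifolds. Yap \cite{Yap} used lower bounds for arithmetic Hilbert functions to prove quantitative equidistribution for canonical heights. Canonical metrics are rarely smooth, so the finer expansions available for smooth positive metrics do not apply to them. The prototype of our periodic term is the Trollope--Delange formula for sums of binary digits \cite{Delange}, which appears in the first example of Theorem \ref{introthm:examples}.

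Our strategy is to prove an approximate functional equation relating the degrees $n$ and $dn$. Up to a quotient supported on a divisor, a section of degree $dn$ has the form $\sum_i b_i\phi^*s_i$, where the $s_i$ have degree $n$. Its norm is a matrix-weighted supremum norm of the vector $(s_i)$. As in Szeg\H o's theorem on Toeplitz determinants, the weight contributes the integral of the logarithm of its determinant, which is expressed by the discriminant of $\phi$. The quotient contributes a canonical height, and the two contributions cancel except for the Lyapunov exponents. To obtain a third term we need both contributions with errors that save a power of $n$. For scalar weights we prove a quantitative form of the differentiability theorems of \cite{BB} and Boucksom--Gubler--Martin \cite{BGM}. The idea of passing to the multiples of a section is borrowed from Yuan \cite{Yuan}. For the quotient we combine (\ref{eqn:Looper}) with a version of Tate's limit argument. Tameness is used once, to average a construction over $G$.

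Our results concern the sum over all places, and the constants depend on $(X,f)$. We do not optimize $\delta$, and we do not improve the Lehmer-type application given in \cite{Looper}.

\section{Definitions, Background, and Determinant Estimates}

A \emph{product formula field} is a field $K$ with a nonempty family of inequivalent nontrivial absolute values $|\cdot|_v$, $v\in M_K$, such that each $\alpha\in K^*$ has $|\alpha|_v=1$ for almost all $v$ and $\prod_v|\alpha|_v=1$. We write $\C_v$ for the completed algebraic closure of $K_v$. We replace $K$ by its perfect closure, which changes neither the places nor the fields $\C_v$. An archimedean $|\cdot|_v$ is a power of the usual absolute value. All local quantities scale with the exponent, so in local arguments we take it to be $1$. The letters $C$ and $\delta$ denote positive constants, independent of $n$, which may change from line to line.

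\subsection{Canonical metrics, measures, and heights}

Let $R=\bigoplus R_n$ be the homogeneous coordinate ring of $X$, and write $R_{n,v}=R_n\otimes_K\C_v$. For large $n$ we have $R_n=H^0(X,\OO(n))$, and from now on $c(n)=\dim R_n$. Put $r=\deg\phi=d^k$, so that $c(dn)=r\,c(n)+O(n^{k-1})$.

Fix a homogeneous lift $F$ of $f$, and write $\phi^*s=s\circ F$. Let $\widehat H_v=\lim_j d^{-j}\log\|F^j\|_v$, so that $\mathcal K_v=\{\widehat H_v\le0\}$. For $s\in R_{n,v}$ and a point $x$ of $X$ with lift $\widetilde x$, set
\[\|s(x)\|=|s(\widetilde x)|_v\,e^{-n\widehat H_v(\widetilde x)},\qquad \|s\|_{\sup}=\sup_x\|s(x)\|.\]
Then $\|\phi^*s(x)\|=\|s(\phi(x))\|$. The canonical measure $\mu_v$ is the Monge--Amp\`ere measure of this metric on the analytification of $X_{\C_v}$, normalized to have mass $1$.

\begin{definition}\label{def:good}
A nonarchimedean place $v$ is \emph{good} if $(X,\OO(1),\phi)$ extends over the valuation ring of $\C_v$ to a flat projective scheme $\mathcal X$, an ample line bundle $\mathcal L$, and an endomorphism $\phi$ with $\phi^*\mathcal L\cong\mathcal L^d$. All other places are \emph{bad}, and $S$ is the set of bad places.
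\end{definition}

For a $(k-1)$-cycle $Y$ on $X$, let $h(Y)$ be its canonical height, meaning the $k$-fold arithmetic intersection number of the canonically metrized $\OO(1)$ with $Y$, divided by $\deg X$. A cycle on the normalization of $X$ is given the height of its pushforward. We use the following standard facts; see \cite{Zhang,Gubler,CL,CLT,GH}.

\begin{itemize}
\item[(H1)] The measure $\mu_v$ is $\phi$-invariant and gives no mass to proper subvarieties. For nonzero $\sigma\in R_{a,v}$, the function $\log\|\sigma\|$ is $\mu_v$-integrable.
\item[(H2)] The function $h$ is additive and is nonnegative on effective cycles. We have $h(\phi_*Y)=r\,h(Y)$. The variety $X$ itself has canonical height zero, and so for nonzero $\sigma\in R_a$,
\[h(\dv\sigma)=\sum_v\int\log\|\sigma\|\,d\mu_v.\]
\item[(H3)] For almost all $v$, the map $f$ has good reduction and the closure of $X$ has geometrically integral special fiber. Such a place is good, $\mu_v$ is a Dirac mass, and $\|\cdot\|_{\sup}$ is the value at its support. Any given basis of $R_n$ is orthonormal for almost all $v$.
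\end{itemize}

These facts also apply to the product system on $X^m$. Its canonical measure $\mu_v^{(m)}$ has marginals $\mu_v$. Expanding the intersection number and using that $X$ has height zero shows that $h(\mathrm{pr}_i^{-1}Y)=h(Y)$.

\subsection{Determinants of normed spaces}

Let $(V,\NN)$ be a normed space over $\C_v$ of dimension $m$, ultrametric if $v$ is nonarchimedean, with a basis $\eta_1,\dots,\eta_m$. Set
\[D_v(V,\NN)=\log\sup\left\{\left|\det(\lambda_i(\eta_j))\right|_v:\lambda_i\in V^*,\ \|\lambda_i\|\le1\right\}.\]
The difference $D_v(V;\NN/\NN'):=D_v(V,\NN)-D_v(V,\NN')$ does not depend on the basis. It is at most $mT$ if $\NN\le e^T\NN'$. Let $\epsilon_v=1$ if $v$ is archimedean, and $\epsilon_v=0$ otherwise.

\begin{lem}\label{lem:det}\
\begin{enumerate}
\item If $\NN$ is the supremum of a family of seminorms $t|\lambda|$, with $t>0$ and $\lambda\in V^*$, then $D_v(V,\NN)$ may be computed using only these functionals, each row being weighted by its $t$. In particular $D_v$ is additive on direct sums with the maximum norm.
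\item $D_v(V,\NN)\le\sum_j\log\NN(\eta_j)+\epsilon_vm\log m$.
\item Let $W\subseteq V$ have codimension $l$. For the induced norms and compatible bases,
\[0\le D_v(V)-D_v(W)-D_v(V/W)\le\epsilon_v\,l\log m.\]
\item If $e^{-T}\NN'\le\NN\le e^T\NN'$ and $W$ has codimension $l$, then
\[|D_v(V;\NN/\NN')-D_v(W;\NN/\NN')|\le l\,(T+\log m).\]
\end{enumerate}
\end{lem}

\begin{proof}
As a function of a single row $\lambda$, the determinant is $\lambda(w)$ for some $w\in V$. Its supremum is $\NN(w)$ over the dual unit ball and also over the given family. This proves (1). Expanding the determinant gives (2).

For the lower bound in (3), extend functionals from $W$ to $V$, increasing their norms by an arbitrarily small factor. For the upper bound, choose $m-l$ rows whose minor on $W$ is maximal. By Cramer's rule, each other row can be made to vanish on $W$ by subtracting a combination of the chosen rows with coefficients of absolute value at most $1$. Its norm is then at most $m^{\epsilon_v}$. Finally, (4) follows from (3).
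\end{proof}

Let $M$ be a subquotient of $R_n$, defined over $K$. Give it the norms induced by $\|\cdot\|_{\sup}$, choose a basis over $K$, and put $D(M)=\sum_vD_v(M\otimes\C_v)$. This is a finite sum, and it is independent of the basis. We write
\[\Delta_v(n)=D_v(R_{n,v},\|\cdot\|_{\sup}),\qquad\Delta(n)=D(R_n).\]
By Lemma \ref{lem:det}(1), for large $n$,
\begin{equation}\label{eqn:Delta}
\Delta(n)=n\,c(n)\sum_v\log d_{n,v}.
\end{equation}
Applying Lemma \ref{lem:det}(2) to a basis of monomials gives
\begin{equation}\label{eqn:trivial}
D(M)\le Cn\dim M\qquad\text{for every quotient $M$ of $R_n$.}
\end{equation}

Lower bounds come from (H2). Let $M\subseteq R_n$ have basis $\eta_1,\dots,\eta_m$, and let $\Phi=\det(\eta_j(x_i))$, a nonzero section on $X^m$. Then
\[D(M)\ge\sum_v\int\log\|\Phi\|\,d\mu_v^{(m)}=h(\dv\Phi)\ge0.\]
If the elements of $M$ vanish on a prime divisor $Y$, then $\Phi$ vanishes on each $\mathrm{pr}_i^{-1}Y$, and hence
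\begin{equation}\label{eqn:ideal}
D(M)\ge h(Y)\dim M.
\end{equation}
Now take $M=R_n$. Together with (\ref{eqn:Looper}), we obtain
\begin{equation}\label{eqn:apriori}
0\le\Delta(n)\le C\,c(n)\log n.
\end{equation}
The differences $\Delta_v(n)-\int\log\|\Phi\|\,d\mu_v^{(c(n))}$ are nonnegative, and their sum is at most $\Delta(n)$. Therefore, at each place,
\begin{equation}\label{eqn:random}
\int\log\|\Phi\|\,d\mu_v^{(c(n))}\ge\Delta_v(n)-C\,c(n)\log n.
\end{equation}

\subsection{Quotients supported on divisors}

Let $E=\bigoplus_nE_n$, where $E_n=R_{dn}$, and let $R$ act on $E$ through $\phi^*$. This is a finitely generated torsion-free graded $R$-module of rank $r$. For a finitely generated graded torsion $R$-module $Q$, let $[Q]$ be its associated $(k-1)$-cycle. The next statement is one half of the arithmetic Hilbert--Samuel theorem, with a power saving.

\begin{prop}\label{prop:HS}
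Let $Q$ be a graded subquotient of $E$ that is a torsion $R$-module. Then
\[D(Q_n)\le-c(n)\,h([Q])+O(n^{k-\delta}).\]
\end{prop}

\begin{proof}
Filter $Q$ by graded submodules with successive quotients $(R/\pp)(-a)$, where the $\pp$ are nonzero homogeneous primes. If such a quotient is generated by the class of $b\in E_a$, then its norm at $v$ is at most $\|b\|_{\sup}$ times the norm of $(R/\pp)_{n-a}$. The primes of height at least $2$ contribute at most $O(n^{k-1})$, by (\ref{eqn:trivial}). By Lemma \ref{lem:det}(3), it therefore suffices to prove that
\begin{equation}\label{eqn:HSprime}
D((R/\pp)_m)\le-c(m)\,h(Y)+O(m^{k-\delta})
\end{equation}
when $\pp$ is the ideal of a prime divisor $Y$.

Let $q=d^j$ be at most a small power of $m$. The constants below do not depend on $j$. Let $Y'=\phi^j(Y)$, with ideal $\pp'$, and let $\varrho$ be the degree of $Y\to Y'$. Then
\[\varrho\deg Y'=q^{k-1}\deg Y,\qquad\varrho\,h(Y')=q^kh(Y).\]
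Write $m=qn+l$ with $\varrho\le l<\varrho+q$. The field $K(Y)$ is spanned over $K(Y')$ by the monomials of degree less than $\varrho$ in the affine coordinates. Hence there are $\varrho$ monomials $b_i\in R_l$ such that $(s_i)\mapsto\sum b_i(\phi^j)^*s_i$ is an injection
\[(R/\pp')_n^{\oplus\varrho}\longrightarrow(R/\pp)_m.\]
The logarithms of its operator norms have sum at most $O(l)$ over all places.

A general linear projection maps $Y'$ onto a hypersurface of the same degree in $\PP^k$. Thus
\[\dim(R/\pp')_n\ge\binom{n+k}k-\binom{n-\deg Y'+k}k.\]
It follows that the cokernel of the injection has dimension $O(q^Cm^{k-2})$. By Lemma \ref{lem:det} and (\ref{eqn:trivial}),
\[D((R/\pp)_m)\le\varrho\,D((R/\pp')_n)+O(q^Cm^{k-1}).\]
On the other hand, Lemma \ref{lem:det}(3), (\ref{eqn:ideal}) and (\ref{eqn:apriori}) give
\[D((R/\pp')_n)\le\Delta(n)-D(\pp'_n)\le C\,c(n)\log n-h(Y')\dim\pp'_n.\]
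Here $\varrho\,c(n)=O(m^k/q)$ and $q^k\dim\pp'_n=c(m)+O(q^Cm^{k-1})$. Therefore
\[D((R/\pp)_m)\le-c(m)h(Y)+O\left(q^{-1}m^k\log m+q^Cm^{k-1}\right).\]
Taking $q$ comparable to a sufficiently small power of $m$ proves (\ref{eqn:HSprime}).
\end{proof}

\section{Weighted Fekete determinants}\label{section:local}

In this section we fix a place $v$ and write $\mu=\mu_v$.

\subsection{Scalar weights}

We first prove an inequality of Remez type.

\begin{lem}\label{lem:Remez}
For each nonzero $\sigma\in R_{a,v}$ there is a $C$ such that
\[\|\sigma s\|_{\sup}\ge n^{-C}\|s\|_{\sup}\qquad(n\ge2,\ s\in R_{n,v}).\]
\end{lem}

\begin{proof}
Let $\pi$ be a finite linear projection from the affine cone over $X_{\C_v}$ to $\mathbb A^{k+1}$. Then $\sigma$ divides $P\circ\pi$ for some nonzero homogeneous polynomial $P$. Choose a vector $\xi$ with $P(\xi)\ne0$. Let $z$ be a point of norm $1$ on the cone, and let $\varepsilon>0$ be small.

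The polynomial $t\mapsto P(\pi(z)+t\xi)$ has leading coefficient $P(\xi)$. Hence there is a $\rho\in[\varepsilon,2\varepsilon]\cap|\C_v^*|$ for which its absolute value is at least $C^{-1}\varepsilon^{\deg P}$ on the boundary of the disc $|t|\le\rho$. (In the nonarchimedean case, the boundary is the Gauss point of the disc.) Let $\Gamma$ be the connected component of $\pi^{-1}\{\pi(z)+t\xi:|t|\le\rho\}$ that contains $z$. It has pure dimension one and is finite over the disc. By the maximum principle, there is a point $z'\in\Gamma$ above the boundary with $|s(z')|\ge|s(z)|$. At this point $|\sigma(z')|\ge C^{-1}\varepsilon^{\deg P}$.

Each coordinate on the cone satisfies a monic equation over $\mathbb A^{k+1}$. So its values on $\Gamma$ lie in a bounded number of discs of radius $C\varepsilon^{1/C}$. As $\Gamma$ is connected, its diameter is at most $C\varepsilon^{1/C}$. Finally, $\widehat H_v$ is H\"older continuous near the unit sphere, because $\widehat H_v-\log\|\cdot\|=\sum_jd^{-j-1}u\circ f^j$ with $u$ and $f$ Lipschitz (cf.~\cite{KS}). If $\varepsilon$ is a large negative power of $n$, then $n\widehat H_v$ varies by at most $1$ on $\Gamma$, and the lemma follows.
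\end{proof}

A \emph{basic function} of degree $a$ is a function $u=\log\max_{i\le\nu}\|\sigma_i\|$, where the $\sigma_i\in R_{a,v}$ are not all zero. A sum of basic functions is basic. A \emph{weight} is a $\mathbb Q$-linear combination of basic functions that is bounded above. It is defined and continuous off a proper subvariety. For a weight $w$, put
\[\|s\|_w=\sup_x\|s(x)\|e^{w(x)},\qquad I_n(w)=D_v\bigl(R_{n,v};\|\cdot\|_w/\|\cdot\|_{\sup}\bigr).\]
We use the same notation for the truncations $w_T=\max(w,-T)$ and their multiples. By Lemma \ref{lem:det}(1),
\begin{equation}\label{eqn:In}
I_n(w)=\sup_{x_1,\dots,x_{c(n)}}\Bigl(\log\|\Phi(x_1,\dots,x_{c(n)})\|+\sum_iw(x_i)\Bigr)-\Delta_v(n).
\end{equation}
In particular, $I_n$ is convex.

For a basic function $u$ as above and any $n$, there are $\lambda_i\in\C_v$ of absolute value $1$ such that
\begin{equation}\label{eqn:generic}
\sigma=\sum\lambda_i\sigma_i\qquad\text{satisfies}\qquad I_n(\log\|\sigma\|)\ge I_n(u)-1.
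\end{equation}
Indeed, take points $x_j$ that attain the supremum in (\ref{eqn:In}) for $u$ to within $1$. It suffices to arrange that $\sum_j\log\|\sigma(x_j)\|\ge\sum_ju(x_j)$. If $v$ is nonarchimedean, this holds when the $\lambda_i$ have general residues. If $v$ is archimedean, it holds on average over the torus $|\lambda_i|=1$, by Jensen's formula.

\begin{lem}\label{lem:linear}
Let $u,u'$ be basic functions of the same degree $a\le n/2$, each defined by at most $\nu$ sections. Suppose that $w=u'-u$ satisfies $|w|\le T$. Then
\[\Bigl|I_n(w)-c(n)\int w\,d\mu\Bigr|\le C\,c(n)\Bigl(\log n+\frac{aT}n\Bigr),\]
where $C$ depends only on $X$, $f$, $v$ and $\nu$.
\end{lem}

\begin{proof}
Write $\mathcal E=c(n)(\log n+aT/n)$. Choose $\sigma$ as in (\ref{eqn:generic}) for $u$ in degree $n-a$. The subspace $\sigma R_{n-a,v}$ of $R_{n,v}$ has codimension $O(an^{k-1})$. Also $w+\log\|\sigma\|\le u'+\log\nu$. By Lemma \ref{lem:det}(4),
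\begin{align*}
I_n(w)&=I_{n-a}(w+\log\|\sigma\|)-I_{n-a}(\log\|\sigma\|)+O(\mathcal E)\\
&\le I_{n-a}(u')-I_{n-a}(u)+O(\mathcal E).
\end{align*}
Exchanging $u$ and $u'$ and adding the two inequalities gives
\[I_n(w)+I_n(-w)\le O(\mathcal E).\]
On the other hand, the supremum in (\ref{eqn:In}) is at least the integral against $\mu_v^{(c(n))}$. By (\ref{eqn:random}),
\[I_n(\pm w)\ge\pm c(n)\int w\,d\mu-C\,c(n)\log n.\]
The last two displays prove the lemma.
\end{proof}

\begin{prop}\label{prop:scalar}
For each weight $w$ there are constants $C,\gamma>0$ such that
\begin{enumerate}
\item $\|s\|_w\ge n^{-C}\|s\|_{\sup}$ for all $n\ge2$ and $s\in R_{n,v}$;
\item $\int(w_T-w)\,d\mu\le Ce^{-\gamma T}$ for all $T\ge0$;
\item $I_n(w)=c(n)\int w\,d\mu+O(n^{k-1/3})$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $lw=u'-u$, where $l$ is a positive integer and $u,u'$ are basic of degrees $a,a'$. Since basic functions are bounded above, $w\ge\log\|\sigma\|-C$ for some nonzero $\sigma$. So (1) follows from Lemma \ref{lem:Remez}. Let $C_0$ be the constant in (1), and put $T_n=C_0\log n$. Then $\|\cdot\|_{w_T}=\|\cdot\|_w$ on $R_{n,v}$ whenever $T\ge T_n$.

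Let $q=d^j$ be comparable to $\sqrt n$, let $P=lq$, and let $T\in\{T_n,2T_n\}$. The coordinates of $F^j$ define a basic function $u_j$ of degree $q$, which is bounded independently of $j$. The basic functions $qu'+au_j$ and $qu+a'u_j$ have the same degree $q(a+a')$. They are defined by a bounded number of sections, and their difference is $Pw+O(1)$. To truncate the difference, add to the first family suitable scalar multiples of the sections of the second. Thus $Pw_T$ differs by $O(1)$ from a function to which Lemma \ref{lem:linear} applies, and
\[I_n(\pm Pw_T)=\pm P\,c(n)\int w_T\,d\mu+O(c(n)\log n).\]
Convexity gives $-I_n(-Pw_T)\le P\,I_n(w_T)\le I_n(Pw_T)$. Hence
\[I_n(w)=I_n(w_T)=c(n)\Bigl(\int w_T\,d\mu+O(n^{-1/2}\log n)\Bigr).\]
Comparing the two values of $T$ gives $\int(w_{T_n}-w_{T_{n^2}})\,d\mu=O(n^{-1/2}\log n)$. Summing over $n,n^2,n^4,\dots$ gives the same bound for $\int(w_{T_n}-w)\,d\mu$. This proves (2) and (3).
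\end{proof}

\subsection{The weight defined by the map}\label{section:matrix}

Assume from now on that $\phi$ is separable. Fix $a_0\ge1$, a nonzero $\sigma_0\in R_{a_0}$, and elements $b_1,\dots,b_r\in E_{a_0}$ that are linearly independent over $R$. The rational functions $\beta_i=b_i/\phi^*\sigma_0$ form a basis of the field extension defined by $\phi$. Let $\beta_i^{(1)},\dots,\beta_i^{(r)}$ be their conjugates, and let
\[\dd=\det\bigl(\beta_i^{(\iota)}\bigr)^2\in K(X)^*,\qquad\chi=r\log\|\sigma_0\|+\tfrac12\log|\dd|.\]
For $s=(s_1,\dots,s_r)\in R_{n,v}^r$, put $\NN_0(s)=\max_i\|s_i\|_{\sup}$ and
\[\NN(s)=\Bigl\|\sum_ib_i\phi^*s_i\Bigr\|_{\sup}=\sup_x\,\max_\iota\Bigl\|\sigma_0(x)\sum_i\beta_i^{(\iota)}(x)s_i(x)\Bigr\|.\]
The functions $\|\sigma_0\|\,|\beta_i^{(\iota)}|$ are bounded, so $\chi$ is a weight. Cramer's rule gives $\|s_i\|_\chi\le C\,\NN(s)$. By Proposition \ref{prop:scalar}(1),
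\begin{equation}\label{eqn:condition}
n^{-C}\NN_0\le\NN\le C\,\NN_0.
\end{equation}

\begin{prop}\label{prop:matrix}\
\begin{enumerate}
\item If $v$ is archimedean, or if $|\#G|_v=1$, then
\[D_v(R_{n,v}^r;\NN/\NN_0)=c(n)\int\chi\,d\mu+O(n^{k-\delta}).\]
\item If $v$ is good, then
\[D_v(R_{n,v}^r;\NN/\NN_0)=c(n)\Bigl(\int\chi\,d\mu-\frac r2L_v\Bigr)+O(n^{k-\delta}).\]
\end{enumerate}
For all $v$ outside a finite set independent of $n$, we have $\NN=\NN_0$ and $\int\chi\,d\mu=L_v=0$.
\end{prop}

\begin{proof}
The last assertion follows from (H3) and Cramer's rule. For the others there are three cases.

\medskip
\noindent\textbf{Case 1: $v$ is archimedean.} We divide $X(\C)$ into cells on which the matrix weight is almost constant, and find sections concentrated on each cell.

The coefficients of $\prod_\iota\bigl(Z-\sum_i\lambda_i\beta_i^{(\iota)}\bigr)$, as a polynomial in $Z$ and the $\lambda_i$, are rational functions on $X$. Let $t_1,\dots,t_\ell$ be the list consisting of $\log|\dd|$ and of
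\[\log|g|,\qquad\log|g+1|,\qquad\log|g+\sqrt{-1}|\]
for each nonconstant coefficient $g$. Proposition \ref{prop:scalar}(2), applied to the weights $\min(\pm t_i,0)$, shows that the $t_i$ have exponential tails for $\mu$.

Fix a small $\varepsilon>0$, and put $\eta=n^{-\varepsilon}$ and $T=\varepsilon^2\log n$. Divide $\mathbb R^\ell$ into cubes of side $\eta$. By averaging over translations of the grid, we may suppose that the set where $(t_i)$ lies within $\eta^2$ of a wall has measure at most $2\ell\eta$. The \emph{cells} $U_\alpha$ are the nonempty preimages under $(t_i)$ of the open cubes contained in $[-T,T]^\ell$. There are at most $(2T/\eta)^\ell$ of them.

Let $\theta_\alpha$ be zero outside $U_\alpha$. On $U_\alpha$, let it be the minimum of $\eta^2$ and the distance from $(t_i)$ to the walls of the cube. Then
\[\sum_\alpha\eta^{-2}\int\theta_\alpha\,d\mu\ge1-O(n^{-\delta}).\]
The function $\theta_\alpha$ is built from the $\pm t_i$ and constants by a bounded number of sums, maxima and minima. It is therefore a difference of two basic functions of the same bounded degree, defined by a bounded number of sections. With $P=\lfloor\sqrt n\rfloor$, Lemma \ref{lem:linear} gives, uniformly in $\alpha$,
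\[I_n(-P\theta_\alpha)=-P\,c(n)\int\theta_\alpha\,d\mu+O(c(n)\log n).\]

By John's theorem, $\|\cdot\|_{\sup}$ and $\|\cdot\|_{-P\theta_\alpha}$ are within a factor $\sqrt{c(n)}$ of Hermitian norms. Diagonalize these simultaneously. The logarithms of the ratios of the two norms on the basis vectors are at most $P\eta^2+O(\log n)$, and their sum is $P\,c(n)\int\theta_\alpha\,d\mu+O(c(n)\log n)$. Consider the basis vectors for which this logarithm is at least $2n^{1/4}$. They span a subspace $W_\alpha\subseteq R_{n,v}$ with
\[\dim W_\alpha\ge c(n)\,\eta^{-2}\Bigl(\int\theta_\alpha\,d\mu-O(n^{-1/4})\Bigr),\]
and, for large $n$,
\begin{equation}\label{eqn:concentrated}
\sup_{x\notin U_\alpha}\|s(x)\|\le e^{-n^{1/4}}\|s\|_{\sup}\qquad(s\in W_\alpha).
\end{equation}
Shrink $W_\alpha$ if necessary so that $\dim W_\alpha\le c(n)\mu(U_\alpha)$. If $\varepsilon$ is small, then
\begin{equation}\label{eqn:dimW}
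\sum_\alpha\dim W_\alpha\ge c(n)\bigl(1-O(n^{-\delta})\bigr).
\end{equation}

Choose $x_\alpha\in U_\alpha$. On $U_\alpha$, each coefficient $g$ is $O(e^T)$. It varies by $O(\eta e^{2T})$, since it is an affine function of $|g|^2$, $|g+1|^2$ and $|g+\sqrt{-1}|^2$. Suppose that $\max|\lambda_i|=1$. By the H\"older continuity of the roots of a polynomial, $\max_\iota|\sum_i\lambda_i\beta_i^{(\iota)}|$ varies by $O(\eta^{1/r}e^{CT})$ on $U_\alpha$. By Cramer's rule it is at least $e^{-CT}$. If $\varepsilon$ is small, it is therefore constant on $U_\alpha$ up to a factor $1+O(n^{-\delta})$.

Put $\NN_1(s)=\max_i\|\sigma_0s_i\|_{\sup}$. For $s=\sum_\alpha s_\alpha$ with $s_\alpha\in W_\alpha^r$, we conclude that
\begin{align*}
\NN(s)&=\bigl(1+O(n^{-\delta})\bigr)\max_{\alpha,\iota}\Bigl\|\sigma_0\sum_i\beta_i^{(\iota)}(x_\alpha)s_{\alpha,i}\Bigr\|_{\sup},\\
\NN_1(s)&=\bigl(1+O(n^{-\delta})\bigr)\max_{\alpha,i}\|\sigma_0s_{\alpha,i}\|_{\sup}.
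\end{align*}
Indeed, both maxima are at least $n^{-C}\max\|s_{\alpha,i}\|_{\sup}$ by Lemma \ref{lem:Remez}, so (\ref{eqn:concentrated}) makes the values of $s_\alpha$ outside $U_\alpha$ negligible. In particular the sum $W=\sum W_\alpha$ is direct. By Lemma \ref{lem:det}(1),
\[D_v(W^r;\NN/\NN_1)=\frac12\sum_\alpha\dim W_\alpha\cdot\log|\dd(x_\alpha)|+O(n^{k-\delta}).\]
By (\ref{eqn:dimW}) and the tail estimate, this equals $\frac12c(n)\int\log|\dd|\,d\mu+O(n^{k-\delta})$. By Lemma \ref{lem:det}(4) and (\ref{eqn:condition}), we may replace $W^r$ by $R_{n,v}^r$. Finally, $D_v(R_{n,v}^r;\NN_1/\NN_0)=r\,I_n(\log\|\sigma_0\|)$, which is evaluated by Proposition \ref{prop:scalar}(3).

\medskip
\noindent\textbf{Case 2: $v$ is nonarchimedean and $|\#G|_v=1$.} For an ordered $j$-tuple $I$ of indices in $\{1,\dots,r\}$, let
\[m_I=\det\bigl(\beta_i^{(\iota)}\bigr)_{i\le j,\ \iota\in I},\qquad\rho_j=\log\max_{|I|=j}|m_I|.\]
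The group $G$ permutes the $m_I$. So their elementary symmetric functions $e_\alpha$ are rational functions on $X$, and $\rho_j=\max_\alpha\alpha^{-1}\log|e_\alpha|$. We have $\rho_0=0$ and $\rho_r=\frac12\log|\dd|$. Expanding $m_I$ with respect to $\beta_j$ shows that
\[w_j=\log\|\sigma_0\|+\rho_j-\rho_{j-1}\]
is bounded above. Thus the $w_j$ are weights, and $\sum_jw_j=\chi$.

Filter $R_{n,v}^r$ by the subspaces on which only the first $j$ coordinates may be nonzero. Let $\NN^{(j)}$ be the norm induced by $\NN$ on the $j$-th graded piece, which is $R_{n,v}$. By Lemma \ref{lem:det}(3), it suffices to show that
\begin{equation}\label{eqn:graded}
D_v\bigl(R_{n,v};\NN^{(j)}/\|\cdot\|_{\sup}\bigr)=c(n)\int w_j\,d\mu+O(n^{k-\delta}).
\end{equation}
Replace $\beta_j$ by $\sum_{i\le j}s_i\beta_i$ in $m_I$ and expand again. This gives the first of the inequalities $\|\cdot\|_{w_j}\le\NN^{(j)}\le C\|\cdot\|_{\sup}$. The lower bound in (\ref{eqn:graded}) follows from Proposition \ref{prop:scalar}.

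For the upper bound, let $I$ run over the $(j-1)$-tuples. Taking powers of the elementary symmetric functions, we find symmetric integer polynomials $p_\alpha$ in the $m_I$, homogeneous of a common degree $\nu$, with $\log\max|p_\alpha|=\nu\rho_{j-1}$. Write
\[p_\alpha=\sum_Ic_{\alpha,I}\,m_I,\]
where the $c_{\alpha,I}$ are homogeneous of degree $\nu-1$. After averaging this identity over $G$, we may suppose that $g(c_{\alpha,I})=c_{\alpha,gI}$ for all $g\in G$. The coefficients of the $c_{\alpha,I}$ then lie in $\mathbb Z[1/\#G]$, so they are $v$-integral.

Expand $m_{(I,\iota)}=\sum_{i\le j}m_I^{[i]}\beta_i^{(\iota)}$ into cofactors, so that $m_I^{[j]}=m_I$. The functions $A_{\alpha,i}=\sum_Ic_{\alpha,I}m_I^{[i]}$ are $G$-invariant, so they are rational functions on $X$. They satisfy
\[A_{\alpha,j}=p_\alpha,\qquad\log\Bigl|\sum_{i\le j}A_{\alpha,i}\beta_i^{(\iota)}\Bigr|\le(\nu-1)\rho_{j-1}+\rho_j.\]
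Let $\tau\in R_{a,v}$ be a common denominator of the $A_{\alpha,i}$. Put $u=\log\max_\alpha\|\tau p_\alpha\|$, and choose $\sigma=\sum\lambda_\alpha\tau p_\alpha$ as in (\ref{eqn:generic}), in degree $n-a$. For $s\in R_{n-a,v}$, the vector $\bigl(s\tau\sum_\alpha\lambda_\alpha A_{\alpha,i}\bigr)_{i\le j}$ is a lift of $\sigma s$. It shows that $\NN^{(j)}(\sigma s)\le\|s\|_{w_j+u}$. Therefore
\[D_v\bigl(\sigma R_{n-a,v};\NN^{(j)}/\|\cdot\|_{\sup}\bigr)\le I_{n-a}(w_j+u)-I_{n-a}(u)+1.\]
The upper bound in (\ref{eqn:graded}) now follows from Proposition \ref{prop:scalar} and Lemma \ref{lem:det}(4).

\medskip
\noindent\textbf{Case 3: $v$ is good.} Replace the model $\mathcal X$ by its integral closure in its generic fiber. By the reduced fiber theorem \cite[Theorem 4.20]{BE}, this is a model with reduced special fiber, finite over the original one. The canonical metric is a constant multiple of the model metric. Let $\Sigma$ be the finite set of analytic points that reduce to the generic points of the special fiber. Supremum norms are attained on $\Sigma$, and $\mu$ is supported on $\Sigma$. The finite map $\phi$ satisfies $\phi^{-1}\Sigma=\Sigma$, so it permutes $\Sigma$.

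The local rings $\OO_x$ of $\mathcal X$ at the reductions of the points $x\in\Sigma$ are the valuation rings of inequivalent absolute values on $\C_v(X)$. At these reductions $\mathcal X$ is smooth and $\phi$ is finite and flat. By weak approximation we may choose $\omega$ to generate the relative $k$-forms at each of them. For a finite flat map of smooth schemes, the discriminant is the norm of the Jacobian \cite[\S10]{Kunz}. So if $\phi(y)=x$, the discriminant of $\OO_y$ over $\OO_x$ has absolute value $|J(y)|^r$.

Apply the elementary divisor theorem at each $x\in\Sigma$, followed by weak approximation. We obtain a matrix $(A_{ji})$ of rational functions, and rational functions $g_j$, with the following properties for every $x\in\Sigma$. The matrix lies in $\mathrm{GL}_r(\OO_x)$, and the elements $g_j^{-1}\sum_iA_{ji}\beta_i$ form a basis of $\OO_y$ over $\OO_x$. Comparing discriminants gives
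\begin{equation}\label{eqn:gj}
\sum_j\log|g_j(x)|=\frac12\log|\dd(x)|-\frac r2\log|J(y)|.
\end{equation}
Let $\tau\in R_{a,v}$ be a common denominator of the $A_{ji}$ and the $g_j$. The vectors $\bigl(\sum_j\tau A_{ji}s_j\bigr)_i$, with $s_j\in R_{n-a,v}$, form a subspace of $R_{n,v}^r$ of codimension $O(n^{k-1})$. On this subspace
\[\NN_0=\max_j\|\tau s_j\|_{\sup},\qquad\NN=\max_j\|\sigma_0\tau g_js_j\|_{\sup}.\]
By Lemma \ref{lem:det}, (\ref{eqn:condition}) and Proposition \ref{prop:scalar}(3),
\[D_v(R_{n,v}^r;\NN/\NN_0)=c(n)\int\Bigl(r\log\|\sigma_0\|+\sum_j\log|g_j|\Bigr)d\mu+O(n^{k-\delta}).\]
Assertion (2) follows from (\ref{eqn:gj}) and the invariance of $\mu$.
\end{proof}

\section{Asymptotics of the transfinite diameters}\label{section:main}

\subsection{The functional equation}

By Proposition \ref{prop:scalar}(3), (H2) and (H3), each nonzero homogeneous $\sigma\in R$ satisfies
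\begin{equation}\label{eqn:multiples}
D(\sigma R_n)=\Delta(n)+c(n)\,h(\dv\sigma)+O(n^{k-1/3}).
\end{equation}

\begin{lem}\label{lem:step}
We have $\Delta(n+1)-\Delta(n)=O(n^{k-1/3})$.
\end{lem}

\begin{proof}
Write $\Delta'(n)=\Delta(n+1)-\Delta(n)$. Let $z\in R_1$ be nonzero, and put $Q=R/zR$. By Lemma \ref{lem:det}(3) and (\ref{eqn:multiples}),
\[\Delta'(n)=c(n)\,h(\dv z)+D(Q_{n+1})+O(n^{k-1/3}).\]
For large $n$, multiplication by a fixed general linear form maps $Q_n$ injectively to $Q_{n+1}$, with cokernel of dimension $O(n^{k-2})$. By (\ref{eqn:trivial}), it follows that $D(Q_{n+1})\le D(Q_n)+O(n^{k-1})$. Thus, for $0\le i\le\sqrt n$,
\[\Delta'(n+i)-O(n^{k-1/3})\le\Delta'(n)\le\Delta'(n-i)+O(n^{k-1/3}).\]
Now average over $i$. The sums on both sides telescope, and their averages are $O(n^{k-1/2}\log n)$ by (\ref{eqn:apriori}).
\end{proof}

The map $\phi$ lifts to the normalization $\widetilde X$ of $X$. Let $\Ram(\phi)$ be its ramification divisor there, so that $\dv J=\Ram(\phi)+\phi^*\dv\omega-\dv\omega$. For any divisor $Y$ on $\widetilde X$ we have $\phi_*\phi^*Y=rY$, so (H2) gives $h(\phi^*Y)=h(Y)$. Hence
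\begin{equation}\label{eqn:crit}
\sum_{v\in M_K}L_v=h(\dv J)=h(\Ram(\phi)).
\end{equation}

\begin{prop}\label{prop:recursion}
If $(X,\phi)$ is tame, then
\[\Delta(dn)=r\Delta(n)+\frac r2\,c(n)\sum_{v\in S}L_v+O(n^{k-\delta}).\]
\end{prop}

\begin{proof}
Use the notation of \S\ref{section:matrix}. Let $U\subseteq E$ be the free submodule generated by the $b_i$, and put $Z=[E/U]$. Let $\widetilde Z$ be the divisor defined in the same way on $\widetilde X$. The formula for the discriminant of a lattice in an extension of Dedekind domains reads
\[2r\dv\sigma_0+\dv\dd=2\widetilde Z+\phi_*\Ram(\phi).\]
Let $Y$ be the $(k-1)$-cycle associated with $\OO_{\widetilde X}/\OO_X$. By additivity of lengths, $Z$ is the sum of the pushforward of $\widetilde Z$ and $rY-\phi_*Y$. The last cycle has height zero. So (H2) and (\ref{eqn:crit}) give
\[\sum_v\int\chi\,d\mu_v=h(Z)+\frac r2\sum_{v\in M_K}L_v.\]
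Apply Proposition \ref{prop:matrix}(1) at the bad places and Proposition \ref{prop:matrix}(2) at the good places. The Lyapunov exponents of the good places cancel, leaving
\begin{equation}\label{eqn:U}
D(U_{n+a_0})=r\Delta(n)+c(n)\Bigl(h(Z)+\frac r2\sum_{v\in S}L_v\Bigr)+O(n^{k-\delta}).
\end{equation}

It remains to compare $D(U_{n+a_0})$ with $\Delta(dn)$. By Lemma \ref{lem:step}, bounded shifts in the argument of $\Delta$ may be ignored. Lemma \ref{lem:det}(3) and Proposition \ref{prop:HS}, applied to $E/U$, give
\[\Delta(dn)\le D(U_{n+a_0})-c(n)h(Z)+O(n^{k-\delta}).\]

For the opposite inequality, choose a nonzero $\sigma\in R_a$ with $\sigma E\subseteq U$. Since $E$ is torsion-free of rank $r$, we have $[U/\sigma E]=r\dv\sigma-Z$. Equation (\ref{eqn:multiples}), applied to $\phi^*\sigma$, gives
\[D\bigl((\sigma E)_{n+a_0}\bigr)=\Delta(dn)+r\,c(n)h(\dv\sigma)+O(n^{k-\delta}).\]
Lemma \ref{lem:det}(3) and Proposition \ref{prop:HS}, applied to $U/\sigma E$, now give
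\[D(U_{n+a_0})\le\Delta(dn)+c(n)h(Z)+O(n^{k-\delta}).\]
The two inequalities and (\ref{eqn:U}) prove the proposition.
\end{proof}

\subsection{Main theorems}

By (\ref{eqn:Delta}), the following is equivalent to Theorem \ref{introthm:main}.

\begin{thm}[cf.~Theorem \ref{introthm:main}]\label{thm:main}
Suppose that $(X,\phi)$ is tame, and let $\kappa=(2\log d)^{-1}\sum_{v\in S}L_v$. There are a constant $\delta>0$ and a H\"older continuous function $\Psi$ of period $1$ such that
\[\frac{\Delta(n)}{c(n)}=\kappa\log n+\Psi(\log_dn)+O(n^{-\delta}).\]
\end{thm}

\begin{proof}
Put $B(n)=\Delta(n)/c(n)-\kappa\log n$. Lemma \ref{lem:step}, Proposition \ref{prop:recursion} and (\ref{eqn:apriori}) give
\[B(n+1)=B(n)+O(n^{-\delta}),\qquad B(dn)=B(n)+O(n^{-\delta}).\]
For $x\in\mathbb R$, let $n_j(x)=\lfloor d^{x+j}\rfloor$. Then $0\le n_{j+1}(x)-d\,n_j(x)<d$. Hence $B(n_j(x))$ converges as $j\to\infty$. Its limit $\Psi(x)$ has period $1$ and satisfies
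\[B(n_j(x))=\Psi(x)+O\bigl(n_j(x)^{-\delta}\bigr).\]
Taking $x=\log_dn$ and $j=0$ gives the expansion. If $x,x'\in[0,2]$ and $|x-x'|\le d^{-j}$, then $n_j(x)-n_j(x')=O(1)$. So $\Psi(x)-\Psi(x')=O(d^{-j\delta})$, which is H\"older continuity.
\end{proof}

\begin{cor}\label{cor:main}\
\begin{enumerate}
\item Suppose that all places of $K$ are nonarchimedean of residue characteristic $0$. Then Theorem \ref{thm:main} applies to every $(X,\phi)$, and
\[\kappa=\frac{h(\Ram(\phi))}{2\log d}.\]
In particular, $\sum_v\log d_{n,v}=O(1/n)$ if and only if $h(\Ram(\phi))=0$.
\item Suppose that $X$ is an abelian variety and $\phi=[m]$, where $m\ge2$ is nonzero in $K$ and is a unit at the nonarchimedean bad places. Then Theorem \ref{thm:main} applies. We have $\kappa=k/4$ if $K$ is a number field, normalized as for the absolute height, and $\kappa=0$ if $K$ has no archimedean place.
\end{enumerate}
\end{cor}

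\begin{proof}
In (1), $K$ has characteristic $0$ and $|\#G|_v=1$ for all $v$. At a good place both parts of Proposition \ref{prop:matrix} apply, which forces $L_v=0$. The formula for $\kappa$ then follows from (\ref{eqn:crit}). In (2) we have $d=m^2$, $\#G=m^{2k}$ and $L_v=k\log|m|_v$.
\end{proof}

\begin{rmk}
Suppose that $\phi$ is separable but not tame. The lower bound in Case 2 of Proposition \ref{prop:matrix} is unchanged, and the averaging costs a factor $|\#G|_v^{-1}$ in the upper bound for each $\NN^{(j)}$. The same proof therefore gives
\[\kappa\log n-O(1)\le\frac{\Delta(n)}{c(n)}\le\Bigl(\kappa+\sum_{v\in S,\ v\nmid\infty}\log_d|\#G|_v^{-1}\Bigr)\log n+O(1).\]
\end{rmk}

\section{Two examples on the projective line}\label{section:examples}

In this section $X=\PP^1$, and $f$ is a polynomial over a rational function field in $t$. We normalize the absolute values so that $\log|t|_0=-1$ and $\log|t|_\infty=1$. Identify $R_n$ with the polynomials in $z$ of degree at most $n$, with the monomial basis. For the lift $F=(Y^df(X/Y),Y^d)$, the maximum principle shows that $\|\cdot\|_{\sup}$ is the supremum norm on the Berkovich filled Julia set of $f$. In both examples this set is the unit disc at every place other than $0$ and $\infty$, and $\Delta_v(n)=0$ at those places.

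\begin{thm}\label{thm:digits}
Let $K=\C(t)$ and $f(z)=(z^2-z)/t$. Let $s(j)$ denote the sum of the binary digits of $j$. Then $\Delta(n)=\sum_{j=0}^ns(j)$. Consequently $\kappa=1/(2\log2)$, and $\Psi$ is nowhere differentiable.
\end{thm}

\begin{proof}
At $v=\infty$ the filled Julia set is the disc $|z|\le|t|$, so $\Delta_\infty(n)=\sum_{j\le n}j$.

At $v=0$, the iterates $f^i(z)$ of a point in the filled Julia set reduce to $0$ or $1$, and every sequence of residues occurs. Multilinear monomials are linearly independent as functions on $\{0,1\}^m$. Hence the polynomials $\prod_i(f^i)^{\epsilon_i}$, indexed by $j=\sum\epsilon_i2^i$ with $\epsilon_i\in\{0,1\}$, are orthonormal. The $j$-th of them has degree $j$ and leading coefficient $t^{-(j-s(j))}$. So $\Delta_0(n)=-\sum_{j\le n}(j-s(j))$, which proves the formula for $\Delta(n)$.

By \cite{Delange}, $\sum_{j<n}s(j)=\frac12n\log_2n+n\Psi_0(\log_2n)$, where $\Psi_0$ is continuous, of period $1$, and nowhere differentiable. Comparison with Theorem \ref{thm:main} gives $\kappa=1/(2\log 2)$ and $\Psi=\Psi_0$.
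\end{proof}

In the second example, the Lyapunov exponent at a wild place is zero. The logarithmic radii of the preimages of a disc then follow a reflected random walk without drift.

\begin{thm}\label{thm:wild}
Let $K=\mathbb F_2(t)$ and
\[f(z)=t^{-4}z^2(z+1)^2+t^{-1}z^2(z+1)+tz.\]
Then $f$ is separable, and there is a constant $\Lambda$ such that, for $n=4^m-1$,
\[\sqrt{\frac m{2\pi}}-O(1)\le\frac{\Delta(n)}{c(n)}-\frac{\Lambda m}2\le o(m).\]
In particular, $\Delta(n)/c(n)-\kappa'\log n$ is unbounded for every $\kappa'\in\mathbb R$.
\end{thm}

\begin{proof}
We have $f'(z)=t^{-1}z^2+t$, so $f$ is separable. Let $v\in\{0,\infty\}$. Choose a closed disc $B$ about the origin, of radius $\rho\in|\C_v^*|$, with $f^{-1}(B)\subseteq B$. Put $q=4^m$, and let $a_m$ be the leading coefficient of $f^m$. The set $f^{-m}(B)$ is a disjoint union of discs $B_y$. Let $\rho_y$ be the radius of $B_y$, and let $e_y$ be the degree of $f^m$ on it. Set
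\[\Theta_v(m)=\sum_y\frac{e_y}q\log\frac\rho{\rho_y}.\]

We first express $\Delta(q-1)$ in terms of these numbers. Choose $e_y$ points of $B_y$ at mutual distance $\rho_y$, and let $P$ be the monic polynomial vanishing at all $q$ chosen points. At the boundary point of each $B_y$ we have $|P|=|f^m/a_m|=\rho/|a_m|$. At a chosen point $x\in B_y$ we have $|P'(x)|=\rho/(|a_m|\rho_y)$. So the Lagrange polynomials of this configuration have norm $1$ on $f^{-m}(B)$, and the configuration maximizes the Vandermonde determinant there. The escape rate of $f$ is $O(1/q)$ on $f^{-m}(B)$. Hence, in degree $q-1$, the supremum norms on this set and on the filled Julia set differ by a bounded factor. It follows that
\[\Delta_v(q-1)=\frac q2\bigl(\Theta_v(m)-\log|a_m|_v\bigr)+O(q).\]
Since $a_m$ is a power of $t$, the terms $\log|a_m|_v$ cancel, and
\begin{equation}\label{eqn:Theta}
\frac{\Delta(q-1)}q=\frac{\Theta_0(m)+\Theta_\infty(m)}2+O(1).
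\end{equation}

A nonconstant polynomial does not decrease the ratio of the radii of two nested discs (larger to smaller). Apply this to $f^m$, a component of $f^{-m-m'}(B)$, and the component of $f^{-m}(B)$ containing it. Averaging gives $\Theta_v(m+m')\le\Theta_v(m)+\Theta_v(m')$. Thus $\Lambda=\lim\Theta_\infty(m)/m$ exists, and $\Theta_\infty(m)\ge\Lambda m$ for all $m$.

At $v=0$, let $B$ be the unit disc. Its preimage consists of the two discs $B_i=\{|z-i|\le|t|^2\}$, for $i=0,1$, each of which maps with degree $2$. At a point of $B_i$, the Taylor coefficients of $f$ of orders $2$, $3$ and $4$ have absolute values $|t|^{-4}$, $|t|^{-1}$ and $|t|^{-4}$. Also $|f'|=|t|$ on $B_0$ and $|f'|=|t|^{-1}$ on $B_1$. So the preimages of a subdisc of $B$ of radius $|t|^\theta$ have radius $|t|^{\theta'}$, where
\[\theta'=\max\bigl(\theta-1,\tfrac\theta2+2\bigr)\ \text{ in }B_0,\qquad\theta'=\max\bigl(\theta+1,\tfrac\theta2+2\bigr)\ \text{ in }B_1.\]
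Thus $\Theta_0(m)$ is the expectation of $\theta_m$, where $\theta_0=0$ and at each step the two rules are chosen independently with probability $\frac12$. Define $\xi_0=0$ and $\xi_{m+1}=\max(\xi_m\pm1,0)$, using the same signs. Since $\frac\theta2+2\le\max(\theta-1,5)$, induction gives $\xi_m\le\theta_m\le\xi_m+5$. The variable $\xi_m$ has the law of the maximum of a simple random walk of length $m$. Hence
\[\Theta_0(m)=\sqrt{2m/\pi}+O(1).\]
Substituting in (\ref{eqn:Theta}) completes the proof.
\end{proof}

\end{document}
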